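\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\overline{\Sigma}}
\newcommand{\bD}{\overline{\mathcal{D}}}
\newcommand{\uA}{\underline{A}}
\newcommand{\Ym}{\overline{Y}_{m}}
\newcommand{\Yet}{\overline{Y}_{et}}
\newcommand{\Zm}{\overline{Z}_{m}}
\newcommand{\Zet}{\overline{Z}_{et}}
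\newcommand{\bpi}{\overline{\pi}_{et}}

\begin{document}

\title{Two flags and the bad reduction of Picard modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the Picard modular surface modulo an inert prime $p$, and $S_0(p)$
the surface of Iwahori level above it. We give a short proof of the theorem of
de Shalit and Goren describing $S_0(p)$ and its map to $S$. The relative
position of a Hodge flag and a conjugate flag defines two smooth surfaces and a
smooth curve in a $\PP^1$-bundle over $S$. Explicit, mutually inverse morphisms
identify the three pieces of $S_0(p)$ with the first surface, a twist of the
second, and a $\PP^1$-bundle over the curve. The degrees, the fibers and the
foliation are read off from these models.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix an imaginary quadratic field $E$ and an odd prime $p$ inert in it. The
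Picard surface $S$ in characteristic $p$ classifies principally polarized
abelian threefolds $A$ with an action of $\cO_E$ of signature $(2,1)$. Adding an
isotropic Raynaud subgroup $H\subset A[p]$ gives a second surface and a morphism
\[
\pi:S_0(p)\to S .
\]
De Shalit and Goren \cite{dSG1} determined its global structure. The surface
$S_0(p)$ is made of three smooth pieces. The multiplicative piece is the blow-up
$S^{\#}$ of $S$ at the superspecial points. The \'etale piece is purely
inseparable of degree $p^3$ over $S^{\#}$, and its ramification is governed by a
natural foliation $TS^+$. The third piece consists of ruled surfaces, the
\emph{screens}, over the supersingular curves. Above a superspecial point lies a
\emph{comb} of $p+2$ projective lines. Our purpose is to give a simpler proof of
this theorem.

The proof in \cite{dSG1} treats the three strata of $S$ one after the other. It
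uses Bella\"iche's case-by-case computation of the local models and of the maps
between them \cite{Bel}, normal forms for the Dieudonn\'e modules on each
stratum, a degree count in characteristic $0$, and the theorems of
Rudakov--Shafarevich and Noether--Enriques. The sequel \cite{dSG2} handles the
multiplicative and \'etale components in higher signatures, by means of quotients
by foliations and G\"ortz's results on local models \cite{Go}. The closest later
work is that of Fu \cite{Fu}, who, as we do, works with three closed strata of
$S_0(p)$ from the start. He takes semistability from \cite{Bel} and uses
Dieudonn\'e lattices and Grothendieck--Messing theory in the framework of
\cite{LTXZZ}. He also parametrizes the intersections by Shimura sets, which we do
not attempt.

\subsection*{A summary of the results}
Section 1 collects the standard tools. In Section 2 we consider the rank $3$
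bundle $H^1_{dR}(A)(\Sigma)$, with its Hodge plane $\cP$ and its conjugate plane
$\cQ$. Frobenius turns a line $\ell\subset\cP$ into a line $\ell^*\subset\cQ$.
The conditions
\[
\ell\subset\cQ,\qquad \ell^*\subset\cP,\qquad \ell=\ell^*
\]
define smooth subvarieties $S^{\#}$, $S^\flat$ and $C$ of $\PP(\cP)$.

Section 3 proves the main result, Theorem \ref{main}, which contains Theorems
4.1, 4.4, 4.5 and 4.11 of \cite{dSG1}. One computation, free of bases and valid
on all strata at once, lists the subgroups $H$ at a closed point. Each of the
three pieces is then parametrized by subgroups \emph{killed by Frobenius}, and
these are classified by their Lie algebras over any base. The main point is that
this applies to the \'etale piece too: its Frobenius twist is $S^\flat$, the
moduli space of pairs $(A,\alpha)$ with $\alpha$ a form of $\alpha_p$ of type
$\Sigma$. The degree $p^3$ and the link with $TS^+$ are visible in the equation
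$\ell^*\subset\cP$. None of the ingredients listed above for \cite{dSG1} and
\cite{dSG2} is used. We construct no auxiliary Shimura variety and no
Dieudonn\'e lattice, and, as every isomorphism comes with its inverse, we never
compare tangent spaces to prove that a map is an isomorphism.

Section 4 is a complement, not needed for the main theorem. It derives the basic
properties of the map from $S_0(p)$ to the third surface $\widetilde S$ of
\cite{dSG1}. We do not revisit the stratification of $\widetilde S$.

Several ideas are borrowed. Comparing strata in a flag space with Schubert
varieties is the method of Ekedahl and van der Geer \cite{EvdG}, extended in
\cite{GK}. S\"onne \cite{So} studies the supersingular curve in the flag space of
the Picard surface, using quotients by groups killed by Frobenius and
Verschiebung, and notes in his Remark 4.8 that the screens can be described by
Deligne--Lusztig varieties. The map from the multiplicative piece to $S^{\#}$,
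and the groups $\alpha\subset\beta$ in a fiber of a screen, come from
\cite{dSG1}. Cutting out components by the vanishing of maps of Lie algebras is
familiar at split primes \cite{TY,He}, and \S\ref{local} is a first-order version
of the local model argument used there.

\medskip
\noindent\textbf{Notation}
\begin{itemize}
\item $\kappa=\cO_E/p\cO_E$, $k$ is an algebraic closure of $\kappa$, and
$\Sigma,\bS:\cO_E\to k$ are the natural homomorphism and its conjugate. The
corresponding eigenspaces of a module $M$ are $M(\Sigma)$ and $M(\bS)$, and the
pair of their ranks is its \emph{type}.
\item Points are $k$-points. Subgroups are stable under $\cO_E$.
\item $(\cdot)^{(p)}$ is pull-back by the absolute Frobenius of the base, and
$\Fr$, $\Ver$ are the Frobenius and Verschiebung of a group scheme. For a
$k$-scheme $T$, $Fr:T\to T^\sigma$ is its Frobenius relative to $k$.
\item $\PP(\cE)$ is the bundle of lines in $\cE$. Surfaces and curves need not be
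connected. A finite morphism is \emph{totally ramified} if it is bijective on
points.
\item $\mathfrak G$ is the $p$-divisible group of a supersingular elliptic curve,
and $\alpha^*_{p^2}$ is the Cartier dual of $\alpha_{p^2}$. A subscript $\Sigma$
or $\bS$ on a group gives the action of $\cO_E$ on the Lie algebra of its
subgroup $\alpha_p$.
\end{itemize}

\section{The moduli problems and their group schemes}

\subsection{The two moduli problems}
Let $N\ge3$ be prime to $p$. The $k$-scheme $S$ classifies tuples
$\uA=(A,\phi,\iota,\eta)$: an abelian threefold, a principal polarization, an
action of $\cO_E$ on which the Rosati involution is conjugation and for which
$\Lie(A)$ has type $(2,1)$, and a full level $N$ structure. The operator
$\langle p\rangle$ multiplies $\eta$ by $p$.

A finite flat group of rank $p^2$ with an action of $\kappa$ is \emph{Raynaud} if
every character of $\kappa^\times$ occurs with rank $1$ in its augmentation
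ideal. This can be tested on fibers. The scheme $Y=S_0(p)$ classifies pairs
$(\uA,H)$, where $H\subset A[p]$ is Raynaud and is contained in its annihilator
$H^\perp$ for the Weil pairing. Both schemes are separated, of finite type and
defined over $\kappa$, and $S$ is a smooth surface \cite{Lan,RZ}.

The surface $S$ has two Newton strata \cite{Vo}: the $\mu$-ordinary locus
$S_\mu$, where $A$ has positive $p$-rank, and the supersingular locus $S_{ss}$,
which we take reduced. The superspecial locus $S_{ssp}\subset S_{ss}$ is where
the $a$-number is $3$ \cite{Oo}, and $S_{gss}=S_{ss}-S_{ssp}$.

\subsection{De Rham cohomology}
Let $\cH=H^1_{dR}(A)=\cD\oplus\bD$, where $\cD=\cH(\Sigma)$ and $\bD=\cH(\bS)$.
For the polarization pairing these rank $3$ bundles on $S$ are isotropic and dual
to each other. We write $U^\perp$ for annihilators in $\cH$, and
$U^\circ=U^\perp\cap\bD$ for $U\subset\cD$.

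The maps $F:\cH^{(p)}\to\cH$ and $V:\cH\to\cH^{(p)}$ are adjoint, and they
interchange $\cD$ and $\bD$. The Hodge bundle $\omega=\omega_A$ satisfies
$\ker F=\operatorname{im}V=\omega^{(p)}$. Both $\omega$ and
$\ker V=\operatorname{im}F$ are maximal isotropic sub-bundles, so
\[
\omega=\cP\oplus\cL,\quad \cL=\cP^\circ,\qquad \ker V=\cQ\oplus\cQ^\circ ,
\]
where $\cP\subset\cD$ has rank $2$. So has $\cQ\subset\cD$, because $F$ induces
\begin{equation}\label{zip}
(\bD/\cL)^{(p)}\simeq\cQ .
\end{equation}
At a point we regard $F$ and $V$ as semilinear endomorphisms of $\cH$.

\subsection{Four standard tools}\

\smallskip\noindent\textbf{(D) Dieudonn\'e theory over $k$} \cite{Oda},
\cite[4.3.10]{BBM}. For $G\subset A[p]$, let $M(G)\subset\cH$ be the
contravariant Dieudonn\'e module of $A[p]/G^\perp$. This is an
inclusion-preserving bijection between subgroups of $A[p]$ and subspaces stable
under $\cO_E$, $F$ and $V$. The rank of $G$ is $p^{\dim M(G)}$, and
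$M(G^\perp)=M(G)^\perp$. The functor $M$ is exact and covariant; $\Fr$ induces
$V$ and $\Ver$ induces $F$. The Lie algebra of a subquotient of $A[p]$ has the
same type as the kernel of $V$ on its module. If $G\subset A[\Fr]$ has cotangent
space $\omega/\cN$, then
\begin{equation}\label{MG}
M(G)=F(\cN^\perp),\qquad M(G^\perp)=V^{-1}(\cN).
\end{equation}

\smallskip\noindent\textbf{(H) Groups of height one}
\cite[VII$_{\rm A}$, \S7]{SGA3}. Let $B$ be an abelian scheme with $\cO_E$-action
over any $k$-scheme. The finite flat subgroups $G\subset B[\Fr]$ correspond
bijectively to the $\cO_E$-stable sub-bundles $\Lie(G)\subset\Lie(B)$ closed
under the $p$-operation. Dually, they correspond to the $\cO_E$-stable
sub-bundles $\cN=\ker(\omega_B\to\omega_G)$ with $V\cN\subset\cN^{(p)}$.

\smallskip\noindent\textbf{(G) First-order deformations} \cite[Ch.~V]{Me}. If
$\widetilde B$ lifts an abelian variety $B$ to $k[\epsilon]$, $\epsilon^2=0$,
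then $H^1_{dR}(\widetilde B)=H^1_{dR}(B)\otimes k[\epsilon]$, compatibly with
homomorphisms and duality. The position of $\omega_{\widetilde B}$ gives a linear
isomorphism from the space of liftings to
$\Hom(\omega_B,H^1_{dR}(B)/\omega_B)$. On $S$ this yields the Kodaira--Spencer
isomorphism \cite[2.3.5.2]{Lan}
\begin{equation}\label{KS}
T_xS\simeq\Hom(\cP_x,\cD_x/\cP_x).
\end{equation}

\smallskip\noindent\textbf{(R) Reduced bases.} Let $T$ be reduced and of finite
type over $k$. A morphism from $T$ to a separated $k$-scheme is determined by its
values at points. The same holds for a map of vector bundles on $T$, hence for a
homomorphism of finite flat $T$-groups. Thus an inclusion between sub-bundles, or
between finite flat subgroups, can be checked at points. So can the assertion
that a homomorphism maps one finite flat group onto another. A coherent sheaf on
$T$ of constant fiber dimension is locally free.

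\subsection{Raynaud groups}

\begin{lem}\label{balanced}
Over $k$, a subquotient $G$ of $A[p]$ of rank $p^2$ is Raynaud precisely when
$M(G)$ has type $(1,1)$.
\end{lem}

\begin{proof}
This is \cite[Lemma 1.2]{dSG1}; here is a proof. Both conditions hold for
$\kappa\otimes\mathbb Z/p\mathbb Z$ and $\kappa\otimes\mu_p$. Any other $G$ is an
extension of $\alpha_{p,\tau}$ by $\alpha_{p,\tau'}$, with
$\tau,\tau'\in\{\Sigma,\bS\}$. The characters in its augmentation ideal are then
$\tau^i\tau'^j$, for $0\le i,j<p$ not both zero. They are distinct exactly when
$\tau'=\tau^p$, that is, when $\tau'\neq\tau$.
\end{proof}

\begin{lem}\label{alpha}
Let $T$ be as in (R), and let $G$ be a finite flat subgroup of an abelian scheme
$B/T$. Suppose that every fiber $G_t$ is a Raynaud group as in Lemma
\ref{balanced} and contains a copy of $\alpha_{p,\Sigma}$. Then these copies are
the fibers of a finite flat subgroup of $G$ killed by $\Fr$.
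\end{lem}

\begin{proof}
By Lemma \ref{balanced} and (D), $\Lie(G_t)(\Sigma)$ has dimension at most $1$,
so it is the Lie algebra of the given $\alpha_{p,\Sigma}$. Hence
$\omega_G(\Sigma)$ is a line bundle. By (R), the kernel of
$\omega_B\to\omega_G(\Sigma)$ satisfies the condition in (H), and the subgroup it
defines lies in $G$.
\end{proof}

\section{The flag space of $S$}

\subsection{The two flags}
Let $X=\PP(\cP)$, a smooth threefold, and let $\ell\subset\cP$ be the
tautological line. Since $\ell^\circ\supset\cL$, \eqref{zip} shows that
\[
\ell^*=F(\ell^{\circ(p)})
\]
is a line sub-bundle of $\cQ$. The $S$-morphism $*:\PP(\cP)\to\PP(\cQ)$ is the
relative Frobenius of the $\PP^1$-bundle $X/S$ followed by an isomorphism. It is
therefore finite flat and totally ramified of degree $p$. Define closed
subschemes of $X$ by
\[
S^{\#}:\ \ell\subset\cQ,\qquad S^\flat:\ \ell^*\subset\cP,\qquad C:\ \ell=\ell^* .
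\]
Clearly $C\subset S^{\#}\cap S^\flat$.

The $a$-number of $A$ is $\dim(\ker F\cap\ker V)$, so $x\in S$ is superspecial
exactly when $\cP_x=\cQ_x$. In that case we put $E_x=\PP(\cP_x)\subset X$.
Elsewhere $\cP_0=\cP\cap\cQ=\ker(V|_\cP)$ is a line. The foliation $TS^+$ of
\cite{dSG1} consists, by definition, of the tangent vectors which kill $\cP_0$
under \eqref{KS}.

\subsection{The three strata}

\begin{prop}\label{flag}
(i) $S^{\#}$ and $S^\flat$ are smooth surfaces and $C$ is a smooth curve.

(ii) $S^{\#}$ is the blow-up of $S$ at the finite set $S_{ssp}$, with exceptional
curves $E_x$.

(iii) $C$ is the normalization of $S_{ss}$, and maps isomorphically over
$S_{gss}$. In a suitable coordinate $\zeta$ on $E_x$, the points of $C\cap E_x$
are the $p+1$ solutions of $\zeta^{p+1}=-1$.

(iv) The map $\varphi:S^\flat\to S^{\#}$, $\ell\mapsto\ell^*$, is finite flat and
totally ramified of degree $p$. It is the identity on $C$ and has degree $p$ on
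each $E_x$. Over $S-S_{ssp}$ the image of its differential is $TS^+$.
\end{prop}

\begin{proof}
(i) Let $z\in X$. By \eqref{KS}, $T_zX$ is the tangent space at
$(\ell\subset\cP)$ to the variety of full flags in $\cD_z$. The Frobenius of
$k[\epsilon]$ factors through $k$, so along a tangent vector $\ell^{\circ(p)}$
and $F$ are constant in the trivialization (G). Hence \emph{the flag
$(\ell^*\subset\cQ)$ is constant to first order}. The tangent spaces of $S^{\#}$,
$S^\flat$ and $C$ are thus those of the following varieties of flags: the line
lies in a fixed plane; the plane contains a fixed line; the line is fixed. These
are smooth of dimensions $2,2,1$. Our subschemes are locally defined in $X$ by
$1,1,2$ equations, so they are smooth of the same dimensions.

(ii) The map $\cP\to\cD/\cQ$ vanishes exactly on $S_{ssp}$, and its derivative at
such a point is \eqref{KS}. Its two components $s,t$ are therefore local
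parameters there. The equation of $S^{\#}$ is $s\xi_1+t\xi_2=0$, where
$\ell=(\xi_1:\xi_2)$. This is the blow-up.

(iii) Suppose that $\cP\ne\cQ$ at $x$. Then $F\cD=\cQ^\circ$ and
$F\cQ^\circ=F(\cQ^\circ+\cL)=\cP_0^*$. So $F$ is nilpotent if and only if it
kills $\cP_0^*$, that is, $\cP_0^*=\cP_0$. Thus the proper map $C\to S$ has image
$S_{ss}$. It is a closed immersion over $S-S_{ssp}$ because $C\subset S^{\#}$.

Suppose that $\cP=\cQ$ at $x$. By \eqref{zip},
$(v,w)=\langle F^{-1}v,w^{(p)}\rangle$ is a non-degenerate pairing on $\cP_x$,
linear in $v$ and $p$-linear in $w$, and $\ell^*$ is the left orthogonal of
$\ell$. By the Lang--Steinberg theorem \cite[10.1]{St}, every matrix in
$GL_2(k)$ has the form ${}^tg\,g^{(p)}$. So $(v,w)=v_1w_1^p+v_2w_2^p$ in a
suitable basis, and $\ell=\ell^*$ reads $\zeta^{p+1}=-1$. In particular
$C\to S_{ss}$ is finite and birational, hence is the normalization.

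(iv) As $S^{\#}$ classifies the lines lying in both $\cP$ and $\cQ$, it is also a
closed subscheme of $\PP(\cQ)$. Its inverse image under $*$ is $S^\flat$. This
gives all but the last assertion. At $z\in S^\flat$ over $x\notin S_{ssp}$ we
have $\ell^*=\cP_0$. By the proof of (i), $T_zS^\flat$ consists of the
deformations of $(\ell\subset\cP)$ in which $\cP$ still contains the constant
line $\cP_0$. Its image in $T_xS$ is $T_xS^+$.
\end{proof}

\subsection{Moduli interpretation}

\begin{lem}\label{moduli}
(i) $S^{\#}$ classifies pairs $(\uA,G)$, where $G\subset A[\Fr]$ is finite flat
and $\Lie(G)$ has type $(1,1)$. At a point, $M(G)=\ell^*\oplus\cQ^\circ$.

(ii) $S^\flat$ classifies pairs $(\uA,\alpha)$, where $\alpha\subset A[\Fr]$ is
finite flat and $\Lie(\alpha)$ has type $(1,0)$. At a point, $M(\alpha)=\ell^*$
and $VM(\alpha^\perp)=\ell\oplus\cL$.
\end{lem}

\begin{proof}
Apply (H) and \eqref{MG}. In (i), $\cN=\ell$ for a line $\ell\subset\cP$, and the
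condition is $V\ell=0$, that is, $\ell\subset\cQ$. In (ii),
$\cN=\ell\oplus\cL$. As $V\cP\subset\cL^{(p)}$ always holds, the condition is
$V\cL\subset\ell^{(p)}$. By adjunction this says $\langle\ell^*,\cL\rangle=0$,
that is, $\ell^*\subset\cP$.
\end{proof}

\section{The global structure of $S_0(p)$}

\subsection{The main theorem}
Let $\Ym$, $W$ and $\Yet$ be the closed subsets of $Y$ where the Lie algebra of
\[
H,\qquad H^\perp/H,\qquad A[p]/H^\perp,
\]
respectively, has a non-zero $\bS$-part. We give them their reduced structures,
and put $\Zm=\Ym\cap W$ and $\Zet=\Yet\cap W$. Write $Y_m,Y_{et}$ for the parts of
$\Ym,\Yet$ over $S_\mu$, and $Z_m,Z_{et}$ for the parts of $\Zm,\Zet$ over
$S_{gss}$. The theorem shows that the bars do denote closures.

\begin{thm}[de Shalit--Goren]\label{main}
(i) $Y$ is reduced, and is the union of the smooth surfaces $\Ym$, $\Yet$ and
$W$. They cross normally: at a point lying on exactly $r$ of them the completed
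local ring is $k[[t_1,t_2,t_3]]/(t_1\cdots t_r)$, and they are the branches
$t_i=0$. Moreover, $\pi^{-1}(S_\mu)=Y_m\sqcup Y_{et}$ is finite flat of degree
$p^3+1$ over $S_\mu$.

\smallskip
(ii) There is an isomorphism $\pi_m^{\#}:\Ym\simeq S^{\#}$ over $S$. Outside
$S_{ssp}$ its inverse is $\uA\mapsto(\uA,\Ver(A^{(p)}[\Fr]))$. Over $S_\mu$ this
subgroup is the multiplicative part of $A[p]$.

\smallskip
(iii) The restriction of $\pi$ to $\Yet$ factors as
\[
\Yet\xrightarrow{\ Fr\ }\Yet^{\sigma}\xrightarrow{\ \bpi\ }S^{\#}\longrightarrow S .
\]
The maps $\bpi$ and $\pi^{\#}_{et}=\bpi\circ Fr$ are finite flat and totally
ramified, of degrees $p$ and $p^3$. Outside $S_{ssp}$ the unramified direction of
$\bpi$, that is, the image of its differential, is $TS^+$.

Let $(\uA_1,H_1)$ be the universal pair on $\Yet^\sigma$ and let $\uA$ be pulled
back by $\bpi$. Then $\uA_1\simeq\uA^{(p)}$, and
$\uA\simeq\langle p\rangle^{-1}(\uA_1/K_1)$ for the maximal isotropic subgroup
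$K_1=A^{(p)}[\Ver]$. Over $S_\mu$ we have $K_1=H_1+H_1^\perp[\Fr]$.

\smallskip
(iv) There is a finite flat, totally ramified map
$\rho_{et}:S^{\#}\to\Yet^{\sigma^2}=\Yet$ of degree $p$ with
$\rho_{et}\circ\bpi=Fr$ and $\rho_{et}\circ\pi_{et}^{\#}=Fr^2$. Outside
$S_{ssp}$,
\[
\rho_{et}(\uA)=\bigl(\uA^{(p^2)},\Fr(A^{(p)}[\Ver])\bigr).
\]

(v) $W$ is a $\PP^1$-bundle over the normalization $C$ of $S_{ss}$, and its part
over $S_{gss}$ is $\pi^{-1}(S_{gss})^{red}$. The curve $\Zm$ is a section. The
curve $\Zet$ is totally ramified of degree $p$ over $C$, and $\bpi$ maps
$\Zet^\sigma$ isomorphically onto $C$. The curves $Z_m$ and $Z_{et}$ are
disjoint.

\smallskip
(vi) For $x\in S_{ssp}$, $\pi^{-1}(x)^{red}$ is the union of a projective line
$F_x\simeq E_x$ and $p+1$ disjoint projective lines $G_x[\zeta]$,
$\zeta^{p+1}=-1$. The latter are the fibers of $W\to C$ above $x$. The line
$G_x[\zeta]$ meets $F_x$ transversally, at the single point $\zeta$, and this is
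also where it meets $\Zm$ and $\Zet$. Each of $\Ym$, $\Yet$ meets
$\pi^{-1}(x)^{red}$ in $F_x$, and $\Ym\cap\Yet=\bigsqcup_xF_x$. On $F_x$ the map
$\pi^{\#}_{et}$ has degree $p^2$.

\smallskip
(vii) The group $H$ and the invariant $\gamma=\dim\Lie(H^\perp/H)$ are as
follows.
\[
\begin{array}{|l|c|c|}\hline
\text{locus}&H&\gamma\\ \hline
Y_m&\kappa\otimes\mu_p&1\\
Y_{et}&\kappa\otimes\mathbb Z/p\mathbb Z&1\\
W-(\Zm\cup\Zet)&\mathfrak G[p]_\Sigma&1\\
Z_m&\alpha^*_{p^2,\Sigma}&2\\
Z_{et}&\alpha_{p^2,\Sigma}&2\\
F_x,\ \zeta^{p+1}\ne-1&\kappa\otimes\alpha_p&1\\
F_x,\ \zeta^{p+1}=-1&\kappa\otimes\alpha_p&2\\ \hline
\end{array}
\]
\end{thm}

\begin{rem*}
The screens are the connected components of $W$. By Vollaard's description of
$S_{ss}$ \cite{Vo}, also quoted in \cite{dSG1}, the components of $C$ are Fermat
curves of degree $p+1$, and for large $N$ each of them embeds in $S$. For small
$N$ a component of $S_{ss}$ may cross itself, and the base of its screen is its
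normalization. These facts are not used in the proof.
\end{rem*}

\subsection{The points of $Y$}
Fix a point $\uA$ of $S$. An isotropic subspace of $\cH$ of type $(1,1)$ has the
form $a\oplus b^\circ$, for a line $a$ and a plane $b$ with
$a\subset b\subset\cD$. Its annihilator is $b\oplus a^\circ$. By (D) and Lemma
\ref{balanced}, the points of $Y$ above $\uA$ are the flags $(a\subset b)$ for
which $a\oplus b^\circ$ is stable under $F$ and $V$.

\begin{prop}\label{points}
Every point of $Y$ lies on $\Ym$, $\Yet$ or $W$, and their points are exactly the
following flags:
\[
\begin{array}{llll}
\Ym:&a=\ell^*,&b=\cQ,&\text{for }\ell\in S^{\#};\\
\Yet:&a=\ell,&b=\cP,&\text{for }\ell\in S^\flat;\\
W:&a=\ell,&b\supset\ell\text{ arbitrary},&\text{for }\ell\in C.
\end{array}
\]
\end{prop}

\begin{proof}
A subspace is $V$-stable if and only if its annihilator is $F$-stable. The
conditions on the flag are therefore
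\[
Fb^\circ\subset a,\qquad Fa^\circ\subset b,\qquad Fb\subset a^\circ,\qquad
Fa\subset b^\circ .
\]
Since the kernel of $F$ on $\bD$ is $\cP^\circ$,
\[
Fb^\circ=\begin{cases}0&b=\cP\\(b\cap\cP)^*&b\ne\cP,\end{cases}
\qquad\qquad
Fa^\circ=\begin{cases}a^*&a\subset\cP\\ \cQ&a\not\subset\cP.\end{cases}
\]
On $\cD$ the map $F$ has kernel $\cP$ and image $\cQ^\circ$. If $Fb\neq0$, the
first condition gives $a\subset\cQ$, hence the third. If $Fa\ne0$, the second
gives $b=\cQ$, hence the fourth. So only the first two conditions matter.

If $b=\cP$, they say $a^*\subset\cP$. If $b=\cQ\ne\cP$, they say $a=\cP_0^*$. If
$b=\cQ=\cP$, every $a\subset b$ is allowed, and $a=\ell^*$ for a unique
$\ell\in E_x$. If $b\ne\cP,\cQ$, the second condition forces $a=b\cap\cP$; the
first then says $a=a^*$, and this implies the second. As
$C\subset S^{\#}\cap S^\flat$, the stable flags are exactly those in the three
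rows.

It remains to match the rows with the three closed subsets. The $\bS$-parts of
the modules of $H$, $H^\perp/H$ and $A[p]/H^\perp$ are the lines $b^\circ$,
$a^\circ/b^\circ$ and $\bD/a^\circ$. The map $V$ kills the first when $b=\cQ$,
and the third when $V\bD=\cP$ equals $b$. It kills the second when
$Va^\circ\subset a$. By adjunction this means $Fa^\circ\subset a$, that is,
$a\subset\cP$ and $a^*=a$.
\end{proof}

Since $*$ is bijective, Proposition \ref{flag}(iii) now gives the fibers of
$\pi$ as sets.
\begin{itemize}
\item Over $x\in S_\mu$ there are two points, one on $\Ym$ and one on $\Yet$. At
both, $a\neq\cP_0$.
\item Over $x\in S_{gss}$ we have $a=\cP_0$, and $b$ runs through the pencil of
planes containing it. All these points lie on $W$. The member $b=\cQ$ lies on
$\Ym$, and the different member $b=\cP$ on $\Yet$.
\item Over $x\in S_{ssp}$ there is the set $F_x$ of flags with $b=\cP=\cQ$. It is
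the fiber of both $\Ym$ and $\Yet$. In addition, for each of the $p+1$ lines
$a\in C\cap E_x$ there is the pencil $G_x[\zeta]\subset W$ of planes $b\supset a$.
These pencils are disjoint, and each meets $F_x$ once, at $b=\cP$.
\end{itemize}

We can also prove (vii). The map $F$ kills $a$ if and only if $a\subset\cP$, and
kills $b^\circ$ if and only if $b=\cP$. The same holds for $V$ with $\cQ$ in place
of $\cP$. Thus $F$ is bijective on $M(H)$ along $Y_m$, and $V$ is bijective along
$Y_{et}$. Over $S_{ss}$ both kill $a$. There $H$ is $\kappa\otimes\alpha_p$,
$\alpha_{p^2,\Sigma}$, $\alpha^*_{p^2,\Sigma}$ or $\mathfrak G[p]_\Sigma$,
according as $b$ equals both of $\cP,\cQ$, only $\cP$, only $\cQ$, or neither.
Finally, $\Lie(H^\perp/H)$ has a $\bS$-part exactly on $W$. It has a
$\Sigma$-part exactly when $Vb\subset b^\circ$, that is, when $b=\cQ$ or $b=\cP$.
This gives $\gamma$.

\subsection{The multiplicative component}
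By Proposition \ref{points} and (R), the universal group $G$ of Lemma
\ref{moduli}(i) is isotropic and Raynaud, and defines a morphism $S^{\#}\to\Ym$.
Conversely, on $\Ym$ the group $H$ is killed by $\Fr$, by (R), and its Lie algebra
has type $(1,1)$. So it defines a morphism $\pi_m^{\#}:\Ym\to S^{\#}$. The two are
visibly inverse to each other. Outside $S_{ssp}$,
\[
F(\ker V)=\cP_0^*\oplus\cQ^\circ=M(H),
\]
so $H=\Ver(A^{(p)}[\Fr])$ by (R). Together with (vii), this proves (ii).

\subsection{The \'etale component}
The scheme $Y^\sigma$ classifies pairs $(\uA_1,H_1)$ as before, but of signature
$(1,2)$, and $Fr(\uA,H)=(\uA^{(p)},H^{(p)})$.

\begin{prop}\label{etale}
The rule $j(\uA,\alpha)=(\uA^{(p)},\Fr(\alpha^\perp))$ defines an isomorphism
$j:S^\flat\simeq\Yet^\sigma$.
\end{prop}

\begin{proof}
We have $\alpha\subset A[\Fr]=A[\Fr]^\perp\subset\alpha^\perp$, so
$\Fr(\alpha^\perp)=\alpha^\perp/A[\Fr]$ is finite flat of rank $p^2$. At a point
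$\ell$ its module is $(\ell\oplus\cL)^{(p)}$, by Lemma \ref{moduli}(ii). Hence, by
(R), $j$ is a morphism to $\Yet^\sigma$, and
\begin{equation}\label{jy}
j(\ell)=Fr(y_\ell),\qquad\text{where }y_\ell\in\Yet\text{ is the flag }(\ell\subset\cP).
\end{equation}
By Proposition \ref{points}, $j$ is bijective on points.

We construct the inverse. At $y_\ell=(\uA,H)$ the stable subspace $\omega$ lies
between $M(H)=\ell\oplus\cL$ and $M(H^\perp)=\cP\oplus\ell^\circ$, and defines a
copy of $\alpha_{p,\Sigma}$ in $H^\perp/H\subset A/H$. By Lemma \ref{alpha} there
is a finite flat group $H\subset K\subset H^\perp$ over $\Yet$ with $M(K)=\omega$
at every point. By (R), $K=K^\perp$. Let $K_1\subset A_1$ be its twist, over
$\Yet^\sigma$. Then $p\phi_1$ descends to a principal polarization of $A_1/K_1$,
and we may form
\begin{equation}\label{inverse}
\bigl(\langle p\rangle^{-1}(\uA_1/K_1),\ H_1^\perp/K_1\bigr).
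\end{equation}
At the point $Fr(y_\ell)$ we have $A_1=A^{(p)}$ and $K_1=A^{(p)}[\Ver]$, since
$\omega^{(p)}=\ker F$. Now $\Ver$ pulls $\phi$ back to $p\phi^{(p)}$ and carries
$\eta^{(p)}$ to $p\eta$. So it identifies the first entry of \eqref{inverse} with
$\uA$. It identifies the second with the subgroup whose module is
$F(\cP\oplus\ell^\circ)=\ell^*$, which is $\alpha$. By (R) and Lemma
\ref{moduli}(ii), \eqref{inverse} is therefore a morphism
$\Yet^\sigma\to S^\flat$. It is inverse to $j$ on points, hence inverse to $j$.
\end{proof}

\begin{proof}[Proof of (iii)]
Put $\bpi=\varphi\circ j^{-1}$. The factorization follows from \eqref{jy} and
(R). The assertions on $\bpi$, including its unramified direction, are
Proposition \ref{flag}(iv). As $\Yet$ is a smooth surface, $Fr$ is finite flat and
totally ramified of degree $p^2$. The descriptions of $\uA_1$, $\uA$ and $K_1$ are
contained in the construction of $j$ and $j^{-1}$.

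Over $S_\mu$ the isogeny $A_1\to A_1/H_1$ is \'etale, so it maps $H_1^\perp[\Fr]$
isomorphically onto $(H_1^\perp/H_1)[\Fr]$. The latter has fibers of rank $p$,
because $\gamma=1$, and contains the flat group $K_1/H_1$ of rank $p$. By
Nakayama's lemma they are equal. Thus $K_1=H_1+H_1^\perp[\Fr]$.
\end{proof}

\begin{proof}[Proof of (iv)]
Since $\varphi$ is a base change of a relative Frobenius, the $p$th power of any
local function on $S^\flat$ comes from $S^{\#}$. So the Frobenius of $\Yet^\sigma$
factors as $\rho_{et}\circ\bpi$. As $\bpi$ is faithfully flat of degree $p$,
$\rho_{et}$ is finite flat and totally ramified of degree $p$. It sends the image
of $y_\ell=(\uA,H)$ to $(\uA^{(p^2)},H^{(p^2)})$. If $\cP\neq\cQ$, then $V\cP=\cL$
and $0\ne V\cL\subset\ell$, so $M(H)=V(\ker F)$. This says that
$H^{(p^2)}=\Fr(A^{(p)}[\Ver])$, and (R) gives the formula in families.
\end{proof}

\subsection{The supersingular screens}
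Restrict the universal pair $(\uA,\alpha)$ from $S^\flat$ to $C$, and let
$\cE=\Lie(A/\alpha)(\bS)$, a vector bundle on $C$.

\begin{prop}\label{screens}
$\cE$ has rank $2$, and $W\simeq\PP(\cE)$. The resulting map $W\to C$ sends the
flag $(a\subset b)$ to $a$.
\end{prop}

\begin{proof}
At $\ell\in C$ we have $M(\alpha)=\ell$. Both $F$ and $V$ kill $\ell$ and map
$\ell^\circ$ into $\ell$. So $\ell\oplus\ell^\circ=M(\beta)$ for a subgroup $\beta$
with $\beta/\alpha\simeq\alpha_{p,\bS}^2$. On the other hand, the line
$\Lie(A)(\Sigma)/\Lie(\alpha)$ injects into $\Lie(A/\alpha)(\Sigma)$, so $\cE$ has
rank at most $2$. Hence its fiber at $\ell$ is $\Lie(\beta/\alpha)$, and by (R)
the $p$-operation vanishes on $\cE$.

By (H), $\PP(\cE)$ thus classifies the finite flat subgroups $H/\alpha$ of
$(A/\alpha)[\Fr]$ whose Lie algebra has type $(0,1)$. At a point, $H$ runs through
the groups of rank $p^2$ between $\alpha$ and $\beta$. These are the flags
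$(\ell\subset b)$. So, by (R), we get a morphism $\PP(\cE)\to W$, bijective on
points.

Conversely, Lemma \ref{alpha} gives over $W$ a subgroup $\alpha\subset H$ with
$M(\alpha)=a=a^*$ at every point. The pair $(\uA,\alpha)$ defines a morphism
$W\to S^\flat$, $(a\subset b)\mapsto a$, which lands in $C$. The subgroup
$H/\alpha$ lifts it to a morphism $W\to\PP(\cE)$, and this is the inverse.
\end{proof}

\subsection{The completed local rings}\label{local}
We now know that $Y_1=\Ym$, $Y_2=W$ and $Y_3=\Yet$ are smooth surfaces covering
$Y$. To prove (i) it will suffice to bound the tangent space of $Y$ from above.
Consider the isogenies
\[
B_0=A\xrightarrow{f_1}B_1=A/H\xrightarrow{f_2}B_2=A/H^\perp\xrightarrow{f_3}B_3=A ,
\]
whose composite is $p$, and read indices modulo $3$. Put
$\cL_i=\omega_{B_i}(\bS)$ and $\bD_i=H^1_{dR}(B_i)(\bS)$.

Fix a point $y$. There $f_i^*$ is injective on $H^1_{cris}$, and its cokernel, the
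contravariant module of $\ker f_i$, has length $1$ in each eigenspace. This has
two consequences. First, the kernel $N_i$ of $f_i^*:\bD_i\to\bD_{i-1}$ is a line.
Second, by additivity of lengths, $\operatorname{coker}F=\omega^{(p)}$ has the
same type for $B_i$ as for $B_{i-1}$. So all the $\cL_i$ are line bundles.
Trivialize them near $y$. The maps $f_i^*:\cL_i\to\cL_{i-1}$ become functions
$u_i$. The zero set of $u_i$ is $Y_i$, and $u_1u_2u_3=0$. Let
$I=\{i:u_i(y)=0\}$ and $r=|I|\geq1$.

By (G), a vector $v\in T_yY$ gives deformations
$v_i\in\Hom(\cL_i,\bD_i/\cL_i)$, and \emph{$v\mapsto(v_i)$ is injective}. Indeed,
$\phi$ makes $B_{-i}$ the dual of $B_i$, and $\omega_{B_i}(\Sigma)$ is the
annihilator of $\cL_{-i}$. If all the $v_i$ vanish, then all the $B_i$ are
constant along $v$, and so are $f_1$ and its kernel.

Suppose that $du_i(v)=0$ for all $i\in I$. For $i\in I$ the deformed line $\cL_i$
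is then the constant line $N_i$, so $v_i=0$. For $i\notin I$, if $v_{i-1}=0$, the
deformed line stays in the constant plane
$(f_i^*)^{-1}\cL_{i-1}=\cL_i\oplus N_i$, so $v_i$ lies in the one-dimensional
space $\Hom(\cL_i,N_i)$. Going round the cycle from an index in $I$, we see that
these $v$ form a space of dimension at most $3-r$.

The maximal ideal at $y$ is thus generated by the $u_i$, $i\in I$, and $3-r$ other
elements. We obtain a surjection
\[
k[[t_1,t_2,t_3]]\to\widehat{\cO}_{Y,y},\qquad t_i\mapsto u_i\quad(i\in I),
\]
whose kernel $J$ contains $\prod_{i\in I}t_i$. For $i\in I$, the further
surjection onto the two-dimensional ring $\widehat\cO_{Y_i,y}$ kills $t_i$, so its
kernel is exactly $(t_i)$. Hence $J\subset\bigcap_{i\in I}(t_i)$, and
$J=(\prod_{i\in I}t_i)$. In particular $Y$ is reduced, so
$\pi^{-1}(S_\mu)=Y_m\sqcup Y_{et}$ as schemes. By (ii) and (iii) it is finite flat
of degree $1+p^3$. This proves (i).

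\subsection{The double curves and the combs}
By (i), the pairwise intersections of the three surfaces are smooth curves, so
they are determined by their points. By Proposition \ref{points}, the isomorphism
$\pi_m^{\#}$ carries $\Zm$ to $C$ and $F_x$ to $E_x$, while $j^{-1}$ carries
$\Zet^\sigma$ to $C$ and $F_x^\sigma$ to $E_x$. The map $\varphi$ is the identity
on $C$ and has degree $p$ on $E_x$, and $Fr$ has degree $p$ on a curve. With
Proposition \ref{screens} and the list of fibers following Proposition
\ref{points}, this gives (v) and (vi), except for the transversality of $F_x$ and
$G_x[\zeta]$. But $F_x\subset\Ym\cap\Yet$ is transversal to $W$ by (i), and
$G_x[\zeta]\subset W$. Theorem \ref{main} is proved.\qed

\section{A complement on $\widetilde S$}

The surface $\widetilde S$ is defined like $S$, but with a polarization $\psi$
whose kernel is Raynaud of rank $p^2$. The map $\widetilde\pi:Y\to\widetilde S$
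sends $(\uA,H)$ to $A'=A/H$, with $\psi$ descended from $p\phi$, so that
$\ker\psi=H^\perp/H$. In this section only, we use the standard facts that
$\widetilde\pi$ is the special fiber of a proper map, of generic degree $p+1$,
between regular flat integral models of relative dimension $2$ \cite{RZ,Go,Bel}.
The following results are from \cite[\S5]{dSG1}.

\begin{prop}
The map $\widetilde\pi$ is finite flat of degree $p+1$. It maps $\Yet$
isomorphically onto a closed subscheme $T\subset\widetilde S$, and $\Ym$ onto $T$
by a totally ramified map of degree $p$.
\end{prop}

\begin{proof}
Use the notation of \S\ref{local}. The group $\Gamma=\ker(f_1f_3)$ is the kernel
of the polarization $p\psi^{-1}$ of the dual $B_2$ of $A'$, so it depends only on
$A'$. A point above $A'$ is determined by the isotropic subgroup
$\ker f_3\subset\Gamma$. The Dieudonn\'e module of $\Gamma$ has type $(2,2)$ and
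its eigenspaces are dual to each other. That of $\ker f_3$ is $c\oplus c^\circ$
for a line $c$, and stability gives
$\langle Vc,c\rangle=\langle Vc^\circ,c^\circ\rangle=0$. Since $\Gamma$ has rank
$p^4$, it is not contained in $B_2[\Fr]$, so $V\ne0$. One of the two conditions is
thus a non-trivial equation of degree $p+1$ on $\PP^1$. Hence $\widetilde\pi$ is
finite. A finite map between regular schemes of the same pure dimension is flat.

Give $T=\widetilde\pi(\Yet)$ its reduced structure. By Lemma \ref{alpha}, the
subgroup $K/H\subset\ker\psi$ is already defined over $T$. So the isomorphism
\eqref{inverse} factors through $T^\sigma$. The surjection $\Yet\to T$ therefore
has a left inverse, and is an isomorphism.

At a point of $S_\mu$, $A[p^\infty]$ is the product of a multiplicative group,
$\mathfrak G$, and an \'etale group \cite{Vo}. There
$\widetilde\pi\rho_{et}(\uA)$ is the quotient of $\uA$ by
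$A[\Fr^2]+A[p]^{et}=p^{-1}(A[p]^m)$. Multiplication by $p$ identifies it with
$\langle p\rangle(\uA/A[p]^m)$. By density,
$\langle p\rangle\circ\widetilde\pi=\widetilde\pi\circ\rho_{et}\circ\pi_m^{\#}$ on
$\Ym$. The last assertion now follows from Theorem \ref{main}(iv).
\end{proof}

\end{document}
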